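\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^1}

\begin{document}

\title{Short proofs of lower bounds on conformal Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems in a recent paper of Petrides. The first compares the conformal Steklov invariants of a surface with those of disjoint unions involving disks. The second, obtained with Matthiesen, states that the first conformal Steklov eigenvalue of an annulus or a M\"obius band is larger than $2\pi$. Our proof of the second theorem uses explicit weights and applies to every compact connected surface with boundary other than the disk, which settles a conjecture of that paper.
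\end{abstract}

\maketitle

Let $(\Sigma,g)$ be a smooth compact connected Riemannian surface with non-empty boundary, orientable or not. A \emph{weight} is a smooth positive function $\beta$ on $\partial\Sigma$. We write $E(u,v)=\int_\Sigma\langle\nabla u,\nabla v\rangle\,dA$ and $E(u)=E(u,u)$. The Steklov eigenvalues of $\beta$ and their normalizations are
$$
\sigma_k(\Sigma,g,\beta)=\min_{\substack{V\subset H^1(\Sigma)\\ \dim V=k+1}}\ \max_{u\in V\setminus\{0\}}\frac{E(u)}{\int_{\partial\Sigma}u^2\beta\,dL},
\qquad
\bar\sigma_k(\Sigma,g,\beta)=\sigma_k(\Sigma,g,\beta)\int_{\partial\Sigma}\beta\,dL .
$$
The same definitions apply to disjoint unions of such surfaces. The $k$-th conformal eigenvalue is $\sigma_k(\Sigma,[g])=\sup_\beta\bar\sigma_k(\Sigma,g,\beta)$. For the Euclidean disk $(\D,\xi)$, Weinstock \cite{W} proved that $\sigma_1(\D,[\xi])=2\pi$.

More generally, let $f:[0,+\infty)^m\to\R\cup\{+\infty\}$ be upper semicontinuous and non-increasing in each variable, and set
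$$
I^S_c(\Sigma,[g],f)=\inf_\beta f\big(\bar\sigma_1(\Sigma,g,\beta),\dots,\bar\sigma_m(\Sigma,g,\beta)\big).
$$
This covers the functionals considered by Petrides in \cite{P25}. The following inequality is Theorem 0.2 of that paper.

\begin{theo}\label{thm:large}
Let $(\tilde\Sigma,\tilde g)$ be a disjoint union of finitely many Euclidean disks, or the disjoint union of $(\Sigma,g)$ and finitely many Euclidean disks. Then
$$ I^S_c(\Sigma,[g],f)\le I^S_c(\tilde\Sigma,[\tilde g],f). $$
\end{theo}

Its model is a theorem of Colbois and El Soufi \cite{CES} for the Laplacian; see \cite{FS20,GKL} for related constructions and convergence results. The proof in \cite{P25} concentrates weights at boundary points and shows that the whole spectrum converges, using test functions and pointwise estimates of eigenfunctions in the necks. We also concentrate weights and pass to the limit in eigenfunctions. However, only a lower bound on the eigenvalues is needed. With a chart that maps \emph{onto} the disk, this bound follows from weak compactness alone.

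\medskip

Theorem \ref{thm:large} gives $\sigma_1(\Sigma,[g])\ge2\pi$. The strict inequality is what the existence theory for maximizers requires \cite{P19}. It is stated as Conjecture 0.3 in \cite{P25}, and we prove it in full.

\begin{theo}\label{thm:strict}
If $\Sigma$ is not diffeomorphic to the disk, then for every metric $g$ there is a weight $\beta$ such that
$$ \bar\sigma_1(\Sigma,g,\beta)>2\pi . $$
\end{theo}

For annuli and M\"obius bands this is \cite[Theorem 0.3]{P25}, which goes back to Matthiesen and Petrides \cite{MP}. The proof in \cite{P25} applies Ekeland's principle on degenerating glued surfaces. It then moves through the one-dimensional moduli space, using the existence and compactness of maximizers \cite{P19} and the uniqueness theorems of Fraser and Schoen \cite{FS16}. Karpukhin and Stern \cite{KS1} obtained the inequality for certain surfaces with many boundary components. On closed surfaces, the analogous inequality for the Laplacian was proved by Petrides \cite{P14} with extremals of a Moser--Trudinger inequality and a transversality argument.

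Our proof uses none of these results. We write down a map $\Phi_\eps:(\Sigma,\partial\Sigma)\to(\overline\D,\Sp)$ that concentrates at scale $\eps$ at a boundary point. It covers the disk and is not conformal, so its energy is at least $2\pi+c\eps^2$. Its two coordinates solve a Steklov problem up to an error $O(\eps^{5/4})$. After five moments of the weight are adjusted, only the square of this error separates $\bar\sigma_1$ from the energy, and $\eps^{5/2}=o(\eps^2)$.

Two ideas here have precedents. The map $\Phi_\eps$ is a boundary analogue of the adapted bubbles of Malchiodi, Rupflin and Sharp \cite{MRS} and Rupflin \cite{R}. These are corrected by derivatives of a Green function and also have an energy excess of order $\eps^2$. The quadratic dependence of an eigenvalue on the error of an approximate eigenfunction is the principle behind the Temple--Kato inequality \cite{K}, and approximate eigenmaps are used to bound $\bar\sigma_1$ from below in \cite{KS2}.

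The next corollary contains \cite[Theorem 0.4]{P25} and extends it to all topologies.

\begin{cor}\label{cor}
Assume that $\Sigma$ is not diffeomorphic to the disk. Then $\sigma_k(\Sigma,[g])>2\pi k$ for all $k\ge1$. Moreover, $\sigma_1(\Sigma,[g])$ is attained by a weight, and there is a free boundary harmonic map $(\Sigma,g)\to\mathbb B^N$ by first eigenfunctions of this weight. One can take $N\le3$ for an annulus and $N\le4$ for a M\"obius band.
\end{cor}

In Section \ref{sec1} we introduce the chart and prove Theorem \ref{thm:large}. Section \ref{sec2} contains the proof of Theorem \ref{thm:strict}, and Section \ref{sec3} that of Corollary \ref{cor}.

\section{Comparison of conformal invariants}\label{sec1}

We use the following standard facts on a compact connected surface with boundary. The space $H^1(\Sigma)$ embeds in $L^4(\Sigma)$, and the trace map $H^1(\Sigma)\to L^4(\partial\Sigma)$ is compact. For every boundary arc $\Gamma$ there is a Poincar\'e inequality
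\begin{equation}\label{eq:P}
\|u\|_{H^1(\Sigma)}^2\le C\Big(E(u)+\int_\Gamma u^2\,dL\Big).
\end{equation}
If $u_\eps\rightharpoonup u$ and $v_\eps\rightharpoonup v$ in $H^1(\Sigma)$, and if uniformly bounded functions $\rho_\eps$ converge almost everywhere to $\rho$, then compactness of the trace gives
\begin{equation}\label{eq:C}
\int_{\partial\Sigma}u_\eps v_\eps\rho_\eps\,dL\to\int_{\partial\Sigma}uv\rho\,dL .
\end{equation}

Let $p\in\partial\Sigma$. Choose a small neighborhood $U$ of $p$ with an isothermal coordinate $z_0$ onto $\{|z_0|<1,\ \mathrm{Im}\,z_0\ge0\}$, centered at $p$. Then $z=x+iy=4z_0/(1+z_0^2)$ is an isothermal coordinate from $U$ onto $\{y>0\}\cup(-2,2)$. Let $J\subset\partial\Sigma$ be the arc $\{y=0,\ |x|\le1\}$. For $0<\eps\le1$ and $u\in\mathcal C^\infty(\Sigma)$, set
$$ \psi_\eps=\frac{z-i\eps}{z+i\eps},\qquad T_\eps u=u\circ\psi_\eps^{-1}. $$
The map $\psi_\eps$ sends $U\setminus\partial\Sigma$ conformally onto the open disk $\D$. Hence $T_\eps u\in H^1(\D)$ and $E(T_\eps u)\le E(u)$. On $J$ we have $\psi_\eps^\star d\theta=2\eps\,dx/(x^2+\eps^2)$. Since $\psi_\eps$ is a fixed function of $z/\eps$, the preimage of any compact subset of $\overline\D\setminus\{1\}$ shrinks to $p$ as $\eps\to0$. Also, $\psi_\eps(J)$ always contains the left half $\Sp_-$ of the circle.

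\begin{prop}\label{prop:large}
Let $\tilde\Sigma$ be as in Theorem \ref{thm:large} and let $b$ be a weight on $\tilde\Sigma$. There are weights $\beta_\eps$ on $\Sigma$ such that, for every $j$,
$$ \liminf_{\eps\to0}\bar\sigma_j(\Sigma,g,\beta_\eps)\ge\bar\sigma_j(\tilde\Sigma,\tilde g,b). $$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:large} from Proposition \ref{prop:large}]
Fix $b$. Let $s_j=\bar\sigma_j(\tilde\Sigma,\tilde g,b)$ and $s_j^\eps=\min\{s_j,\bar\sigma_j(\Sigma,g,\beta_\eps)\}$, so that $s_j^\eps\to s_j$. By monotonicity and upper semicontinuity,
$$ I_c^S(\Sigma,[g],f)\le\limsup_{\eps\to0}f(s_1^\eps,\dots,s_m^\eps)\le f(s_1,\dots,s_m). $$
Now take the infimum over $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $b_1,\dots,b_k$ be the restrictions of $b$ to the added disks. Let $b_0$ be its restriction to $\Sigma$, with $b_0=0$ if $\tilde\Sigma$ consists of these disks only. Take disjoint charts as above at points $p_1,\dots,p_k$, and a cut-off $\chi\in\mathcal C_c^\infty((-1,1),[0,1])$ equal to $1$ near $0$. Consider the measure
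$$ m_\eps=b_0\,dL+\sum_{i=1}^k\chi(x^i)\,(\psi^i_\eps)^\star(b_i\,d\theta). $$
By \eqref{eq:P}, we can pick $t_\eps>0$ so small that $t_\eps\int_{\partial\Sigma}u^2dL\le\eps\big(E(u)+\int u^2dm_\eps\big)$ for all $u$. Define the weight $\beta_\eps$ by $\beta_\eps dL=m_\eps+t_\eps dL$. If $u,v$ have bounded energy and bounded $L^2(m_\eps)$ norm, then
\begin{equation}\label{eq:split}
\int_{\partial\Sigma}uv\beta_\eps\,dL=\int_{\partial\Sigma}uv\,b_0\,dL+\sum_{i=1}^k\int_{\Sp}(T^i_\eps u)(T^i_\eps v)\rho^i_\eps\,d\theta+O(\eps).
\end{equation}
Here $0\le\rho_\eps^i\le b_i$, and $\rho^i_\eps=b_i$ on any given compact subset of $\Sp\setminus\{1\}$ once $\eps$ is small. In particular, the total mass of $\beta_\eps$ tends to that of $b$.

Fix $j$ and a sequence $\eps\to0$ along which $\sigma_j(\Sigma,g,\beta_\eps)$ has a finite limit $\sigma$. It suffices to show that $\sigma_j(\tilde\Sigma,\tilde g,b)\le\sigma$. Let $u_\eps^0,\dots,u_\eps^j$ be the first $j+1$ eigenfunctions, orthonormal in $L^2(\beta_\eps dL)$. By \eqref{eq:P} with $\Gamma=\Sp_-$, each $T_\eps^iu_\eps^l$ is bounded in $H^1(\D)$. If $b_0>0$, then $u^l_\eps$ is also bounded in $H^1(\Sigma)$. Along a subsequence, the weak limits define functions $u^0,\dots,u^j\in H^1(\tilde\Sigma)$. They are orthonormal for the weight $b$, by \eqref{eq:split} and \eqref{eq:C}.

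Let $a\in\R^{j+1}$ be a unit vector and $u=\sum a_lu^l$. Take compact sets $A\subset\Sigma\setminus\{p_1,\dots,p_k\}$ and $A'\subset\D$, with $A=\emptyset$ if $b_0=0$. For small $\eps$, the sets $A$ and $(\psi_\eps^i)^{-1}(A')$ are pairwise disjoint. By conformal invariance and weak lower semicontinuity, the energy of $u$ on the union of $A$ and the $k$ copies of $A'$ is at most $\liminf E(\sum a_lu^l_\eps)\le\sigma$. Exhausting $\tilde\Sigma$ up to a null set gives $E(u)\le\sigma$, and the min-max formula concludes the proof.
\end{proof}

\begin{remark}
When $b_0>0$, the proof also works for disconnected $\Sigma$, with $t_\eps=0$. When $b_0=0$, connectedness is necessary, because $\sigma_1=0$ on a disconnected surface.
\end{remark}

\section{Proof of Theorem \ref{thm:strict}}\label{sec2}

We prove the following more precise statement.

\begin{prop}\label{prop:strict}
If $\Sigma$ is not diffeomorphic to the disk, there are constants $c,C>0$ and weights $\beta'_\eps$ such that, for small $\eps>0$,
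$$ \bar\sigma_1(\Sigma,g,\beta'_\eps)\ge(1-C\eps^{5/2})(2\pi+c\eps^2). $$
\end{prop}

Fix any $p\in\partial\Sigma$ and keep the notation $U,z,J,\psi_\eps,T_\eps$ of Section \ref{sec1}. We write $\Delta=\mathrm{div}\,\nabla$, and $\nu$ is the outward unit normal. Constants do not depend on $\eps$.

We start from a dipole at $p$. Let $\chi=\chi(|z|)$ be a cut-off supported in $\{|z|<1\}$ and equal to $1$ near $p$. The function $G=\Delta(\chi/z)$ vanishes near $p$, and extends by zero to a smooth function on $\Sigma$. Since $\mathrm{Re}(\chi/z)$ is odd in $x$, we have $\int_\Sigma\mathrm{Re}\,G\,dA=0$. We can therefore solve $\Delta w_0=G$ with the Neumann condition for $\mathrm{Re}\,w_0$ and the Dirichlet condition for $\mathrm{Im}\,w_0$. The function
$$ w=X+iY=w_0-\chi/z $$
is harmonic on $\Sigma\setminus\{p\}$, and $h=w+1/z$ is smooth on $U$. Near $p$ we have $Y=\mathrm{Im}\,w_0+y/|z|^2$, so $Y\not\equiv0$ and $\liminf_pY\ge0$. With the maximum principle and Hopf's lemma, we get
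\begin{equation}\label{eq:dipole}
Y>0\ \text{ in }\Sigma\setminus\partial\Sigma,\qquad Y=0,\quad\partial_\nu X=0,\quad\partial_\nu Y<0\ \text{ on }\partial\Sigma\setminus\{p\}.
\end{equation}
Now define
$$
\Phi_\eps=F_\eps(w),\quad\text{where } F_\eps(w)=\frac{1+i\eps w}{1-i\eps w},\qquad
\beta_\eps=\frac{-2\eps\,\partial_\nu Y}{1+\eps^2X^2},\qquad\mu_\eps=\beta_\eps\,dL .
$$
Put $\eta=1-zh$, so that $w=-\eta/z$. The function $\eta$ is real on $J$, and
\begin{equation}\label{eq:local}
\Phi_\eps=\frac{z-i\eps\eta}{z+i\eps\eta}\ \text{ on }U,\qquad
\mu_\eps=\frac{2\eps\,\kappa(x)\,dx}{x^2+\eps^2\eta^2}\ \text{ on }J.
\end{equation}
Here $\kappa=x^2\partial_yY=1+x^2\partial_y\mathrm{Im}\,h$ is smooth and positive on $J$, and $\kappa(p)=\eta(p)=1$. Thus $\beta_\eps$ is a weight and $\Phi_\eps:\Sigma\to\overline\D$ is smooth. Moreover, $|\Phi_\eps|=1$ exactly on $\partial\Sigma$.

\begin{cl}\label{cl:eq}
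We have $\partial_\nu\Phi_\eps=\beta_\eps\Phi_\eps$ on $\partial\Sigma$, and $\|\Delta\Phi_\eps\|_{L^{4/3}(\Sigma)}\le C\eps^{3/2}$.
\end{cl}

\begin{proof}
The first identity follows from $F_\eps'/F_\eps=2i\eps/(1+\eps^2w^2)$, because $w=X$ and $\partial_\nu w=i\partial_\nu Y$ on the boundary. Since $w$ is harmonic and $F_\eps$ is holomorphic,
$$ \Delta\Phi_\eps=\frac{-4\eps^2}{(1-i\eps w)^3}\,\langle\nabla w,\nabla w\rangle, $$
where the product is extended complex bilinearly. As $Y\ge0$, we have $|1-i\eps w|^3\ge1+\eps^2|w|^2$. In a fixed small neighborhood of $p$ we have $|w|\ge1/(2|z|)$. There $\langle\nabla w,\nabla w\rangle$ is a bounded multiple of $w_zw_{\bar z}=(z^{-2}+h_z)h_{\bar z}=O(|z|^{-2})$. Hence $|\Delta\Phi_\eps|\le C\eps^2/(\eps^2+|z|^2)$ in this neighborhood, and $|\Delta\Phi_\eps|\le C\eps^2$ outside it. Integration gives $\int_\Sigma|\Delta\Phi_\eps|^{4/3}dA\le C\eps^2$.
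\end{proof}

The topological assumption is used only in the next claim.

\begin{cl}\label{cl:energy}
There is $c>0$ such that $\int_\Sigma|\nabla\Phi_\eps|^2dA\ge2\pi+c\eps^2$ for $0<\eps\le1$.
\end{cl}

\begin{proof}
The point $-1$ has $p$ as its only preimage under $\Phi_\eps$, and $d\Phi_\eps(p)$ is invertible by \eqref{eq:local}. So $\Phi_\eps:\partial\Sigma\to\Sp$ has degree $1$ modulo $2$, and does not extend to a smooth map $\Sigma\to\Sp$. If $\Phi_\eps$ missed a point of $\D$, radial projection from that point would give such an extension. Thus $\Phi_\eps$ is onto, and $\int_\Sigma|\mathrm{Jac}\,\Phi_\eps|\,dA\ge\pi$ by the area formula.

Let $Q(w)=|\nabla w|^2-2|\mathrm{Jac}\,w|$. In any isothermal coordinate $\zeta$, this is a positive multiple of $\min\{|w_\zeta|^2,|w_{\bar\zeta}|^2\}$. We have $Q(\Phi_\eps)=|F_\eps'(w)|^2Q(w)$ and $|F'_\eps(w)|\ge2\eps(1+|w|)^{-2}$. Therefore
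$$ \int_\Sigma|\nabla\Phi_\eps|^2dA\ge2\pi+c\eps^2,\qquad c=4\int_\Sigma\frac{Q(w)}{(1+|w|)^4}\,dA . $$

Suppose that $c=0$. Then $w_\zeta w_{\bar\zeta}=0$ in every connected interior chart. By analyticity, $w$ is non-constant and either holomorphic or antiholomorphic there. The charts in which it is holomorphic make $\Sigma\setminus\partial\Sigma$ a Riemann surface, and $\Phi_1$ is a proper holomorphic map from this surface onto $\D$. Points close to $-1$ have a single, regular preimage, so $\Phi_1$ has degree one and is a biholomorphism. Then $\Sigma$ is a disk, which is excluded.
\end{proof}

We now compare $(\Sigma,\mu_\eps)$ with the Euclidean disk. Let $\|u\|_\eps^2=E(u)+\int u^2d\mu_\eps$.

\begin{cl}\label{cl:conv}
For all $u\in\mathcal C^\infty(\Sigma)$,
\begin{equation}\label{eq:norms}
\|T_\eps u\|_{H^1(\D)}\le C\|u\|_\eps\quad\text{and}\quad\|u\|_{H^1(\Sigma)}\le C\eps^{-1/4}\|u\|_\eps .
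\end{equation}
If $\|u_\eps\|_\eps$ is bounded and $T_\eps u_\eps\rightharpoonup u$ in $H^1(\D)$ along a sequence $\eps\to0$, then
\begin{equation}\label{eq:conv}
\int_{\partial\Sigma}u_\eps^n\,q(\Phi_\eps)\,d\mu_\eps\to\int_{\Sp}u^nq\,d\theta\qquad\text{for }n\in\{0,1,2\}\text{ and }q\in\mathcal C^0(\Sp).
\end{equation}
\end{cl}

\begin{proof}
By \eqref{eq:local}, $\psi_\eps$ carries $\mu_\eps|_J$ to $\rho_\eps d\theta$, where $\rho_\eps=0$ outside $\psi_\eps(J)$ and
$$ \rho_\eps\circ\psi_\eps=\kappa\,\frac{x^2+\eps^2}{x^2+\eps^2\eta^2}\quad\text{on }J. $$
Since $\eta(p)=1$, this ratio lies between two positive constants. The first inequality in \eqref{eq:norms} follows from \eqref{eq:P} with $\Gamma=\Sp_-$. Next, $\psi_\eps^\star d\theta\ge\eps\,dx$ on $J$, so
$$ \eps\int_Ju^4dx\le\int_{\Sp}(T_\eps u)^4d\theta\le C\|u\|_\eps^4 . $$
The second inequality follows from \eqref{eq:P} with $\Gamma=J$.

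Outside $J$ we have $\beta_\eps\le C\eps$. By \eqref{eq:norms} and the trace inequality, $\partial\Sigma\setminus J$ contributes $O(\eps^{1/2})$ to the left side of \eqref{eq:conv}. Finally, the substitution $x=\eps s$ shows that $\rho_\eps\to1$ and $\Phi_\eps\circ\psi_\eps^{-1}\to\mathrm{id}$ pointwise on $\Sp\setminus\{1\}$. So the contribution of $J$ has the stated limit, by \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Write $\Phi_\eps=\phi_1+i\phi_2$. By Claim \ref{cl:eq}, Green's formula and H\"older's inequality,
\begin{equation}\label{eq:green}
\Big|E(\phi_i,v)-\int\phi_iv\,d\mu_\eps\Big|\le C\eps^{3/2}\|v\|_{L^4(\Sigma)}\qquad\text{for all }v\in\mathcal C^\infty(\Sigma).
\end{equation}

\medskip
\noindent\textbf{Step 1:} For small $\eps$ there is a trigonometric polynomial $q_\eps$, with $\|q_\eps\|_\infty\le C\eps^{3/2}$, such that the weight $\beta_\eps'=(1+q_\eps(\Phi_\eps))\beta_\eps$ and the measure $\mu'_\eps=\beta'_\eps dL$ satisfy
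\begin{equation}\label{eq:moments}
\int\phi_i\,d\mu_\eps'=0,\qquad\int\phi_i\phi_j\,d\mu'_\eps=E(\phi_i,\phi_j)\qquad(1\le i,j\le2).
\end{equation}

\noindent\textbf{Proof of Step 1:} Take $v=1$ and $v=\phi_j$ in \eqref{eq:green}. Since $|\phi_j|\le1$, the measure $\mu_\eps$ satisfies these five equations up to $O(\eps^{3/2})$. We look for $q_\eps$ as a combination of the five linearly independent functions
$$ \cos\theta,\quad\sin\theta,\quad\cos^2\theta,\quad\cos\theta\sin\theta,\quad\sin^2\theta . $$
Then \eqref{eq:moments} is a linear system with right side $O(\eps^{3/2})$. Its matrix is the Gram matrix of $\phi_1,\phi_2,\phi_1^2,\phi_1\phi_2,\phi_2^2$ in $L^2(\mu_\eps)$. By \eqref{eq:conv} with $n=0$, this matrix tends to the Gram matrix of the five functions in $L^2(d\theta)$, which is invertible. This proves Step 1.

\medskip
Since $q_\eps\to0$ uniformly, Claim \ref{cl:conv} also holds for $\mu'_\eps$. Since $\phi_1^2+\phi_2^2=1$ on $\partial\Sigma$, equation \eqref{eq:moments} and Claim \ref{cl:energy} give
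\begin{equation}\label{eq:mass}
\mu'_\eps(\partial\Sigma)=E(\phi_1)+E(\phi_2)\ge2\pi+c\eps^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2:} For small $\eps$, every smooth $v$ orthogonal to $1,\phi_1,\phi_2$ in $L^2(\mu'_\eps)$ satisfies
\begin{equation}\label{eq:gap}
E(v)\ge\frac32\int v^2d\mu'_\eps .
\end{equation}

\noindent\textbf{Proof of Step 2:} Otherwise, along a sequence $\eps\to0$, there are such functions $v_\eps$ with $\int v_\eps^2d\mu'_\eps=1$ and $E(v_\eps)\le\frac32$. By Claim \ref{cl:conv}, a subsequence of $T_\eps v_\eps$ converges weakly to some $v\in H^1(\D)$ whose trace has norm $1$ in $L^2(d\theta)$ and is orthogonal to $1,\cos\theta,\sin\theta$. Moreover $E(v)\le\frac32$. This is impossible, because the Steklov spectrum of the disk is $0,1,1,2,\dots$

\medskip
\noindent\textbf{Step 3:} Conclusion. Let $u$ be smooth with $\int u\,d\mu'_\eps=0$. Write $u=\phi+v$, where $\phi=a_1\phi_1+a_2\phi_2$ is the orthogonal projection of $u$ in $L^2(\mu'_\eps)$. By \eqref{eq:moments}, $E(\phi)=\int\phi^2d\mu_\eps'$ and $v$ is orthogonal to $1,\phi_1,\phi_2$. In particular $\|v\|_\eps^2\le CE(v)$, by \eqref{eq:gap}. Orthogonality also gives
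$$ \Big|\int\phi v\,d\mu_\eps\Big|=\Big|\int\phi v\,q_\eps(\Phi_\eps)\,d\mu_\eps\Big|\le C\eps^{3/2}|a|\,\|v\|_\eps . $$
By \eqref{eq:norms} we have $\|v\|_{L^4(\Sigma)}\le C\eps^{-1/4}\|v\|_\eps$. So \eqref{eq:green} yields
$$ 2|E(\phi,v)|\le C\eps^{5/4}|a|\,E(v)^{1/2}\le\frac13E(v)+C\eps^{5/2}|a|^2 . $$
Finally, $|a|^2\le C\int\phi^2d\mu'_\eps$, since $\int\phi_i\phi_j\,d\mu'_\eps\to\pi\delta_{ij}$. Using \eqref{eq:gap} once more, we obtain
$$
E(u)\ge(1-C\eps^{5/2})\int\phi^2d\mu'_\eps+\frac23E(v)\ge(1-C\eps^{5/2})\int u^2d\mu'_\eps .
$$
Thus $\sigma_1(\Sigma,g,\beta'_\eps)\ge1-C\eps^{5/2}$. Together with \eqref{eq:mass}, this proves Proposition \ref{prop:strict}, and Theorem \ref{thm:strict} follows by taking $\eps$ small.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec3}

Take $\beta$ as in Theorem \ref{thm:strict}, scaled so that $\sigma_1(\Sigma,g,\beta)=1$. The disjoint union of $(\Sigma,g,\beta)$ with $k-1$ unit disks has $\sigma_k=1$, and its total mass is larger than $2\pi k$. Proposition \ref{prop:large} then gives $\sigma_k(\Sigma,[g])>2\pi k$.

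The other assertions follow as in \cite{MP,P25} from two published results, which played no role above. First, if $\sigma_1(\Sigma,[g])>2\pi$, then the supremum is attained by a smooth positive weight, and first eigenfunctions of this weight are the coordinates of a free boundary harmonic map into a ball \cite[Theorem 2]{P19}. After a rotation and deletion of zero coordinates, these functions are linearly independent. Second, the multiplicity of $\sigma_1$ is at most $3$ on an annulus and at most $4$ on a M\"obius band \cite[Corollary 1.4.1]{KKP}. \qed

\end{document}
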